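\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ca}{\operatorname{Cap}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Resolvent differences for arbitrary obstacles]{Singular values of resolvent differences for arbitrary obstacles and applications to heat semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_0=-\Delta$ on $\RR^d$, and let $H$ be obtained from $H_0$ by a Dirichlet condition on an arbitrary closed set, or by adding a nonnegative potential or measure. For all $0<p<\infty$ and all integers $m\ge1$ with $4m\neq d$, we characterize the membership of $(1+H_0)^{-m}-(1+H)^{-m}$ in the Schatten class $\cS_p$. We also determine when its singular values have a prescribed power-like order. The conditions involve only averages of equilibrium potentials over dyadic cubes. We solve the same problems for differences of heat semigroups, in every dimension. For obstacles in dimension at most three the criteria become series of capacities of Wiener type.
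\end{abstract}

\maketitle

\section{Introduction}

Differences of resolvents and of heat semigroups are basic objects of trace class scattering theory. This paper concerns the size of their singular values when the Laplacian is perturbed by an obstacle or a nonnegative potential on which no regularity is imposed.

Let $H_0=-\Delta$ on $L^2=L^2(\RR^d)$, $d\ge1$. We consider a class $\cM$ of operators $H$, defined in Section \ref{Pre}. It contains the Dirichlet Laplacian on $\RR^d\setminus K$ for every closed set $K$, which we call the obstacle. It also contains $-\Delta+\mu$ for every nonnegative Borel measure $\mu$ that does not charge sets of zero capacity. When $H$ acts in a proper subspace of $L^2$, its resolvents and its semigroup are extended by zero. For an integer $m\ge1$ and $\tau>0$, put
$$
D_m=(1+H_0)^{-m}-(1+H)^{-m},\qquad E_\tau=e^{-\tau H_0}-e^{-\tau H}.
$$

The study of the singular values $s_n(D_m)$ goes back to Birman \cite{Bir}. For a bounded smooth obstacle he obtained $s_n(D_1)=O(n^{-2/d})$, and $O(n^{-2/(d-1)})$ for a change of boundary condition. Asymptotic formulas are due to Birman and Solomyak \cite{BS} and to Grubb \cite{Gru}. Interactions on smooth hypersurfaces are treated in \cite{BLL,BGLL}. Rozenblum \cite{Roz} proved estimates of sharp order for compactly supported measures satisfying conditions of Ahlfors type. For potentials, the standard trace class condition in high dimension is $V\in\ell^1(L^2)$; see \cite[Theorem XI.12]{RS} and \cite{FP}.

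Irregular obstacles were studied by means of capacity in \cite{RT,Sto,DSSV,DvC,Bra}. In particular, Stollmann \cite{Sto} showed that finite capacity suffices for the existence and completeness of the wave operators. Demuth, Stollmann, Stolz and van Casteren \cite{DSSV} gave sufficient conditions for $E_\tau\in\cS_1$, and an example with finite trace which is not of trace class.

These results either assume some regularity or give sufficient conditions. They leave open the basic question: \emph{for which obstacles and nonnegative potentials do $D_m$ and $E_\tau$ belong to $\cS_p$?} To our knowledge, an answer was available only when the norm is an integral of the kernel, as for $p=2$ or for the trace of $D_1$. We answer the question for $E_\tau$ in all cases, and for $D_m$ whenever $d\ne4m$.

Let $\cD_j$, $j\ge0$, be the family of half-open dyadic cubes of side $2^{-j}$, and let $\cD=\bigcup_{j\geq 0}\cD_j$. A cube $Q$ has side $\ell_Q$ and centre $x_Q$. The equilibrium potential at scale $2^{-j}$ is
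$$
u_j=1-(1+4^{-j}H)^{-1}1 .
$$
For an obstacle, $u_j$ is the probability that Brownian motion hits $K$ before an exponential time of mean $4^{-j}$. For $Q\in\cD_j$, set
$$
b_Q=\Big(\frac1{|Q|}\int_Qu_j^2\,dx\Big)^{1/2},\qquad a_Q=\ell_Q^{2m}\,b_Q .
$$
For $0<p\le q<\infty$, let $\cC_{p,q}$ be the class of functions $h\ge0$ on $[0,\infty)$, with $h(0)=0$, such that $h(t)/t^p$ is nondecreasing and $h(t)/t^q$ is nonincreasing. We write $\Tr h(|T|)=\sum_nh(s_n(T))$. Our main result is the following.

\medskip
{\bf Theorem A.} {\it Let $H\in\cM$ and $d\neq4m$. For every $h\in\cC_{p,q}$,
$$
\Tr h(|D_m|)\asymp\sum_{Q\in\cD}h(a_Q),
$$
with constants depending only on $d,m,p,q$. In particular, for $0<p<\infty$, $D_m\in\cS_p$ if and only if $(a_Q)_{Q\in\cD}\in\ell^p$.}
\medskip

Let $(a_n^\downarrow)$ be the nonincreasing rearrangement of $(a_Q)_{Q\in\cD}$.

\medskip
{\bf Theorem B.} {\it Let $H\in\cM$ and $d\neq4m$. Let $\rho>0$ be a function on $[1,\infty)$ such that $\rho(x)/x^\alpha$ is nondecreasing and $\rho(x)/x^\beta$ is nonincreasing, for some $0<\alpha\le\beta$. Then
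\begin{enumerate}
\item $s_n(D_m)=O(1/\rho(n))\iff a_n^\downarrow=O(1/\rho(n))$;
\item $s_n(D_m)\asymp1/\rho(n)\iff a_n^\downarrow\asymp1/\rho(n)$.
\end{enumerate}}
\medskip

We make two comments on the hypotheses.
\begin{itemize}
\item[(i)] The obstacle may be unbounded and of any shape, and $D_m$ is not assumed to be compact.
\item[(ii)] The condition $d\neq4m$ holds for all $m$ when $d\le3$. It cannot be dropped from Theorem A (see Section \ref{Rem}), and we do not obtain a criterion for $D_m$ when $d=4m$.
\end{itemize}

For the semigroup only unit cubes matter, and no dimension is excluded.

\medskip
{\bf Theorem C.} {\it Let $H\in\cM$ and $\tau>0$. For every $h\in\cC_{p,q}$,
$$
\Tr h(|E_\tau|)\asymp\sum_{Q\in\cD_0}h(b_Q),
$$
with constants depending only on $d,\tau,p,q$. The conclusions of Theorem B hold for $E_\tau$ and the rearrangement of $(b_Q)_{Q\in\cD_0}$.}
\medskip

Next we turn to geometric conditions. Let $\Ca$ be the capacity associated with $\int(|\nabla f|^2+|f|^2)$. For an obstacle $K$, the relative capacity of $K$ in $Q$ is
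$$
\kappa_Q=\Ca\big(\ell_Q^{-1}(K\cap\overline Q)\big).
$$

{\bf Theorem D.} {\it Let $H$ be the Dirichlet Laplacian outside a closed set $K$.
\begin{enumerate}
\item If $d\le3$, Theorems A, B and C remain true with $\kappa_Q$ in place of $b_Q$.
\item If $d>4m$ and $0<p<d/(2m)$, then $\|D_m\|_p^p\asymp\sum_{Q\in\cD}(\ell_Q^{2m}\kappa_Q)^p$.
\end{enumerate}}
\medskip

Here are some concrete consequences.

\begin{cor}\label{ex}
\begin{enumerate}
\item Let $K\subset\RR^3$ be closed and let $\operatorname{cap}$ be the Newtonian capacity. For $0<p<\infty$,
$$D_m\in\cS_p\iff\sum_{Q\in\cD}\big(\ell_Q^{2m-1}\operatorname{cap}(K\cap\overline Q)\big)^p<\infty .$$
\item Let $K\subset\RR^2$ be a continuum with more than one point, and let $N_j$ be the number of squares of $\cD_j$ that meet $K$. Then $D_m\in\cS_p$ if and only if $\sum_j4^{-mpj}N_j<\infty$. For $\delta>0$, $s_n(D_m)\asymp n^{-2m/\delta}$ if and only if $N_j\asymp2^{j\delta}$.
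\item The condition $\Ca(K)<\infty$ is necessary for $E_\tau\in\cS_1$. It is sufficient for all $K$ if and only if $d\le3$.
\end{enumerate}
\end{cor}

The proofs use several known ideas. The upper estimates rest on a dyadic expansion in the spirit of Rochberg and Semmes \cite{RoS}, and on Hilbert--Schmidt factorizations of semigroups as in \cite{Sto,DSSV}. The lower estimates use the corrector $(1-u_j)\phi$ of Cioranescu and Murat \cite{CM}, and a thinning argument related to that of Luecking \cite{Lue}. The passage from traces to individual singular values follows El-Fallah and El Ibbaoui \cite{EE}.

The main difficulty is the lower estimate for small $p$, because the test functions of a small cube may interact strongly with larger scales. We remove this interaction by filtering with $H_0$ on one side and with $H$ on the other. This controls one triangular half of the test matrix, and Weyl's inequality makes the other half irrelevant.

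Section \ref{Pre} contains the estimates on equilibrium potentials, and Section \ref{Gen} three general lemmas. Theorems A and B are proved in Section \ref{Tra}, and Theorem C in Section \ref{Heat}. Section \ref{Obs} deals with capacity and examples. The last section discusses large powers and the excluded dimension.

\medskip
\noindent{\bf Notations.}
\begin{itemize}
\item The constants in $\lesssim$ and $\asymp$ may depend on $d,m,p,q,\tau$. Unless stated otherwise, they do not depend on $H$, on $h$ or on the cubes.
\item $\|\cdot\|$ is the $L^2$ norm or the operator norm, and $\|\cdot\|_r$ is the $\cS_r$ (quasi-)norm.
\item $t_j=4^{-j}$. Inequalities between functions hold almost everywhere.
\end{itemize}

\section{Preliminaries}\label{Pre}

\subsection{Singular values}
For a bounded operator $T$, let $s_n(T)=\inf\{\|T-F\|:\operatorname{rank}F<n\}$. We use H\"older's inequality in the classes $\cS_r$, the Ky Fan inequalities
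$$
s_{i+k-1}(T+T')\le s_i(T)+s_k(T'),\qquad s_{i+k-1}(TT')\le s_i(T)s_k(T'),
$$
and the following classical facts \cite{Rot,Sim2}.

\begin{lem}\label{cl}
\begin{enumerate}
\item If $0<r\le1$, then $\|\sum T_i\|_r^r\le\sum\|T_i\|_r^r$.
\item The eigenvalues of a square matrix $U$ satisfy $\sum|\lambda_i|^r\le\|U\|_r^r$ for all $r>0$.
\item If $|Tf|\le T'|f|$ for all $f\in L^2$ and $T'\in\cS_2$, then $\|T\|_r\le\|T'\|_r$ for every even integer $r\geq2$.
\end{enumerate}
\end{lem}

\subsection{Equilibrium potentials}
Let $H\geq0$ be self-adjoint in a closed subspace of $L^2$. We say that $H\in\cM$ if $(1+H)^{-1}$, extended by zero, is the strong limit of $(1+H_0+V_n)^{-1}$ for some bounded functions $V_n\ge0$. The class $\cM$ is closed under such limits.

By monotone convergence of forms \cite{Sim1}, $\cM$ contains $-\Delta+V$ for every measurable $V\ge0$. It contains the Dirichlet Laplacian outside a closed set $K$: take $V=n1_{K_\varepsilon}$, where $K_\varepsilon$ is the $\varepsilon$-neighbourhood of $K$, and let $n\to\infty$ and then $\varepsilon\to0$. That it contains $-\Delta+\mu$ for the measures mentioned in the introduction is the density theorem of Dal Maso and Mosco \cite{DM}.

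Put $P_r=e^{-rH}$ and $G_j=(1+t_jH)^{-1}$. The corresponding operators for $H_0$ are $P_r^0$ and $G_j^0$, and $k_r$ is the free heat kernel. We have $0\le P_rf\le P^0_rf$ and $0\le G_jf\le G_j^0f$ for $f\ge0$, so these operators act on functions of polynomial growth. If $u_j=0$ for some $j$, then $G_j=G_j^0$ and $H=H_0$. We exclude this trivial case. Define
$$
B_j\phi=\phi-G_j(\phi-t_j\Delta\phi)\quad(\phi\in W^{2,2}),
$$
and let $\Lambda_j$ be the convolution with $2^{jd}\exp(-2^{j}|x|/2)$.

From now on $p,q,m$ are fixed, $N=\lfloor d/p\rfloor+1$ and $M=2N+2d+2$. For $Q\in\cD_j$, let
$$
\la x\ra_Q=\big(1+|x-x_Q|^2/t_j\big)^{1/2},\qquad w_Q(x)=|Q|^{-1/2}\la x\ra_Q^{-M}.
$$
We often use Peetre's inequality $\la y\ra_Q^\gamma\le C_\gamma\la x\ra_Q^\gamma(1+|x-y|/\ell_Q)^{|\gamma|}$. It gives
\begin{equation}\label{pe}
P^0_r(w_Qv)\lesssim(1+r/t_j)^{M/2}\,w_Q\,P^0_{2r}v\qquad(v\ge0),
\end{equation}
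and $P_r^0w_Q\asymp w_Q$ as long as $r/t_j$ stays bounded.

\begin{lem}\label{pot}
Let $H\in\cM$, $0\le j\le k$, $Q\in\cD_j$ and $\phi\in W^{2,2}$.
\begin{enumerate}
\item $0\le u_k\le u_j\le1$, and $P_r^0u_j\le e^{r/t_j}u_j$.
\item If $|\phi|\le w_Q$, then $|B_k\phi|\le B_jw_Q$.
\item $\|B_j\phi-u_j\phi\|\le 2^{-j}\|u_j\nabla\phi\|+4^{-j}\|u_j\Delta\phi\|$.
\item $u_j\lesssim u_k+\sum_{i=j}^k\Lambda_iu_i$.
\item $B_jw_Q\lesssim w_Qu_j+\Lambda_j(w_Qu_j)$.
\item $E_rw_Q\lesssim B_jw_Q$ for $0<r\le t_j$. If $j=0$, then $\|B_0w_Q\|\lesssim\|E_\tau w_Q\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Along an approximating sequence $H_0+V_n$, the operators $P_r$ and $G_j$ converge strongly. By domination, $u_j$ converges boundedly in $L^2_{loc}$. All the assertions pass to the limit, so we may assume that $H=H_0+V$ with $V\ge0$ bounded. Write $t=t_j$. Then
\begin{equation}\label{rep}
B_j\phi=tG_j(V\phi)=\int_0^\infty e^{-r/t}P_r(V\phi)\,dr,\qquad u_j=tG_jV=\int_0^\infty e^{-r/t}P_rV\,dr .
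\end{equation}
This proves (2) and the first part of (1). The second part follows from
$$u_j=tG_j^0\big(V(1-u_j)\big)=\int_0^\infty e^{-r/t}P_r^0\big(V(1-u_j)\big)\,dr.$$

(3) Since $(1+tH)u_j=tV$, we have
$$
(1+tH)(u_j\phi)=tV\phi-2t\dv(u_j\nabla\phi)+tu_j\Delta\phi .
$$
Apply $G_j$, and use $\|G_j\|\le1$ and $\|\sqrt t\,\nabla G_j\|\le1/2$.

(4) Split the integral for $u_j$ in \eqref{rep} into $[0,t_k]$, the intervals $[nt_i,(n+1)t_i]$ with $j<i\le k$ and $n=1,2,3$, and the intervals $[nt_j,(n+1)t_j]$ with $n\ge1$. Since $\int_0^{t_i}P_rV\,dr\le e\,u_i$, we obtain
$$
u_j\lesssim u_k+\sum_{i=j}^k\sum_{n\ge1}e^{-n}P^0_{nt_i}u_i .
$$
It remains to note that $n/4+|x|^2/(4nt_i)\ge2^i|x|/2$.

(5) Let $R\in\cD_j$, let $U_R$ be the ball with centre $x_R$ and radius $\sqrt d\,\ell_R$, and let $v=tG_j(V1_R)$. Then $0\le v\le u_j$, and $(1-t\Delta)v\le0$ outside $R$. Take a smooth $\eta$ with $0\le\eta\le1$, equal to $0$ on $U_R$ and to $1$ outside $2U_R$, such that $\ell_R|\nabla\eta|+t|\Delta\eta|\lesssim1$. Then
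$$
(1-t\Delta)(\eta v)\le-2t\dv(v\nabla\eta)+tv\Delta\eta .
$$
The kernel $g_j$ of $G_j^0$ satisfies $g_j(x)+\ell_R|\nabla g_j(x)|\lesssim2^{jd}e^{-2^j|x|/2}$ for $|x|\ge\ell_R$. Applying $G_j^0$, we get $v\lesssim\Lambda_j(1_{2U_R}u_j)$ outside $3U_R$. Hence
$$v\lesssim1_{3U_R}u_j+\Lambda_j(1_{2U_R}u_j).$$
Multiply by $w_Q(x_R)$ and sum over $R$.

(6) If $r/t$ is bounded, Duhamel's formula gives
$$
E_rw_Q=\int_0^rP_\sigma(VP^0_{r-\sigma}w_Q)\,d\sigma\asymp\int_0^rP_\sigma(Vw_Q)\,d\sigma .
$$
With \eqref{rep}, this proves the first claim. It also gives $B_0w_Q\lesssim\sum_{n\ge0}e^{-n\tau}P_{n\tau}E_\tau w_Q$ when $j=0$, which proves the second.
\end{proof}

\subsection{Peak cubes and majorants}
In this subsection and in Section \ref{Gen}, $\cQ$ is one of two families:
$$
\cQ=\cD\ \text{ with }d\neq4m,\qquad\text{or}\qquad\cQ=\cD_0\ \text{ with $d$ arbitrary}.
$$
For $Q,R\in\cQ$ with $\ell_R\le\ell_Q$, put
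$$
\omega(Q,R)=\Big(\frac{\ell_R}{\ell_Q}\Big)^{1/4}\Big(1+\frac{|x_R-x_Q|}{\ell_Q}\Big)^{-N},\qquad
a_Q^*=\max_{R\in\cQ,\ \ell_R\le\ell_Q}\omega(Q,R)\,a_R,
$$
and $b_Q^*=\ell_Q^{-2m}a_Q^*$. The maximum exists because $a_R\le1$, and $0<a_Q^*\le1$. We call $Q$ a \emph{peak} if $a_Q=a_Q^*$.

\begin{lem}\label{peak}
For $h\in\cC_{p,q}$ we have $\sum_{Q\in\cQ}h(a_Q)\le\sum_{Q\in\cQ}h(a_Q^*)\lesssim\sum_{R\ \mathrm{peak}}h(a_R)$.
\end{lem}

\begin{proof}
We have $\omega(Q,R)\omega(R,R')\le\omega(Q,R')$. So a cube $R$ at which the maximum defining $a_Q^*$ is attained is a peak, and $h(a_Q^*)\le\omega(Q,R)^ph(a_R)$. Since $Np>d$, we have $\sum_{Q:\,\ell_Q\ge\ell_R}\omega(Q,R)^p\lesssim1$.
\end{proof}

By definition, for $Q\in\cQ\cap\cD_j$, $R\in\cQ\cap\cD_{j+n}$ and $n\ge0$,
\begin{equation}\label{bR}
b_R\lesssim2^{n(2m+1/4)}\la x_R\ra_Q^N\,b_Q^* .
\end{equation}
All our test functions attached to $Q\in\cQ\cap\cD_j$ will be dominated by
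$$
e_Q=w_Q\big(\la\cdot\ra_Q^N+u_j/b_Q^*\big).
$$

\begin{lem}\label{maj}
Let $Q\in\cQ\cap\cD_j$, $k\geq j$ and $r>0$. Then
\begin{enumerate}
\item $P_r^0e_Q\lesssim(1+r/t_j)^Me_Q$ and $G_k^0e_Q\lesssim e_Q$;
\item $B_jw_Q\lesssim b_Q^*e_Q$ and $E_rw_Q\lesssim(1+r/t_j)^{2M}b_Q^*e_Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use \eqref{pe} and $P^0_r\la\cdot\ra_Q^N\lesssim(1+r/t_j)^{N/2}\la\cdot\ra_Q^N$. If $r\le t_j$, then $P^0_{2r}u_j\le e^2u_j$ by Lemma \ref{pot}(1). If $r>t_j$, then $k_{2r}(x-y)\lesssim k_{4r}(x-y')$ whenever $y,y'$ lie in the same cube of $\cD_j$. So \eqref{bR} with $n=0$ gives $P_{2r}^0u_j\lesssim b_Q^*P^0_{4r}\la\cdot\ra_Q^N$. This proves the first bound. The second follows from $G_k^0=\int_0^\infty e^{-r}P^0_{rt_k}dr$.

(2) The kernel of $\Lambda_j$ is essentially constant on cubes of side $2^{-j}$. Hence \eqref{bR} and Peetre's inequality give $\Lambda_j(w_Qu_j)\lesssim b_Q^*w_Q\la\cdot\ra_Q^N$, and Lemma \ref{pot}(5) gives the first bound. For the second, let $n=\lceil r/t_j\rceil$ and $\sigma=r/n$, and write
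$$E_r=\sum_{i=0}^{n-1}P_{i\sigma}E_\sigma P^0_{(n-1-i)\sigma}.$$
Apply \eqref{pe}, Lemma \ref{pot}(6), the first bound, and part (1).
\end{proof}

The next lemma is the only place where $d\ne4m$ is used.

\begin{lem}\label{gram}
Let $s>0$, and let $\cF\subset\cQ$ be a finite set such that $s<a_Q^*\le2s$ for all $Q\in\cF$. Then the matrix $\Gamma=(\la e_Q,e_R\ra)_{Q,R\in\cF}$ satisfies $\|\Gamma\|_r^r\le C_r\,\#\cF$ for $2\le r<\infty$.
\end{lem}

\begin{proof}
Let $Q\in\cF\cap\cD_j$ and $R\in\cF\cap\cD_k$, with $n=k-j\ge0$. We claim that
\begin{equation}\label{ao}
\la e_Q,e_R\ra\lesssim2^{-n/4}\la x_R\ra_Q^{-d-1}.
\end{equation}
Let $R'\in\cD_k$. Applying \eqref{bR} to the cube of $\cD_j$ containing $R'$, we get
\begin{equation}\label{loc}
\|e_Q\|_{L^2(R')}\lesssim\la x_{R'}\ra_Q^{N-M}.
\end{equation}
In the same way, $\|e_R\|_{L^2(R')}\lesssim\la x_{R'}\ra_R^{N-M}$. We sum the products over $R'\in\cD_k$, using $\la x_R\ra_Q\lesssim\la x_{R'}\ra_Q\la x_{R'}\ra_R$ and $M-N=N+2d+2$. This gives
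\begin{equation}\label{ao0}
\la e_Q,e_R\ra\lesssim\la x_R\ra_Q^{-N-d-1}.
\end{equation}
So \eqref{ao} holds for $n=0$, and we may assume that $\cQ=\cD$.

\emph{Case $d>4m$.} By \eqref{bR}, $\Lambda_iu_i\lesssim2^{(i-j)(2m+1/4)}b_Q^*\la\cdot\ra_Q^N$ for $i\ge j$. Lemma \ref{pot}(4) and \eqref{bR} then give
$$
\|u_j\|_{L^2(R')}\lesssim|R'|^{1/2}\,2^{n(2m+1/4)}\,b_Q^*\la x_{R'}\ra_Q^N .
$$
Thus \eqref{loc}, and with it \eqref{ao0}, improves by the factor $2^{-n(d/2-2m-1/4)}\le2^{-n/4}$.

\emph{Case $d<4m$.} Let $R'$ be any dyadic cube with $\ell_{R'}\le\ell_R$, and let $Q'\in\cD_j$ contain it. The potentials decrease with the scale and $2m-d/2\ge1/2$. Therefore
$$
a_{R'}\le(\ell_{R'}/\ell_Q)^{2m-d/2}a_{Q'}\lesssim2^{-n/2}a_Q^*\la x_{R'}\ra_Q^N\lesssim2^{-n/2}a_Q^*\la x_R\ra_Q^N\la x_{R'}\ra_R^N .
$$
Hence $a_R^*\lesssim2^{-n/2}a_Q^*\la x_R\ra_Q^N$. Since $a_Q^*\le2a_R^*$, we get $\la x_R\ra_Q^{-N}\lesssim2^{-n/2}$, and \eqref{ao} follows from \eqref{ao0}.

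Now write $\Gamma=\sum_{n\in\mathbb Z}\Gamma_n$, where $\Gamma_n$ keeps the entries with $\ell_Q=2^n\ell_R$. By \eqref{ao}, $\|\Gamma_n\|_2^2\lesssim2^{-|n|/2}\#\cF$. By \eqref{ao} and Schur's test, $\|\Gamma_0\|\lesssim1$. Each $\Gamma_n$ is an orthogonal sum of blocks of the positive matrix $\Gamma$, and the diagonal blocks form $\Gamma_0$. So $\|\Gamma_n\|\le\|\Gamma_0\|$. It follows that $\|\Gamma_n\|_r^r\le C_r2^{-|n|/2}\#\cF$, and we conclude by the triangle inequality.
\end{proof}

\section{General arguments}\label{Gen}

Put $r_0=\min(p,1)/2$. The first two lemmas reduce the trace estimates to local statements.

\begin{lem}\label{up}
Let $T=\sum_{Q\in\cQ}T_Q$ be a bounded operator, where the $T_Q$ have nonnegative kernels and the sum is that of the kernels. Suppose that
\begin{equation}\label{hyp}
|T_Qf|\lesssim a_Q^*\la|f|,e_Q\ra\,e_Q\quad(f\in L^2),\qquad\|T_Q\|_{r_0}\lesssim a_Q^* .
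\end{equation}
Then $\Tr h(|T|)\lesssim\sum_{Q\in\cQ}h(a_Q)$ for all $h\in\cC_{p,q}$.
\end{lem}

\begin{proof}
We may assume that $h\neq0$ and that the right side is finite. Let $\cF_\nu=\{Q\in\cQ:2^\nu<a_Q^*\le2^{\nu+1}\}$, $n_\nu=\#\cF_\nu$ and $X_\nu=\sum_{Q\in\cF_\nu}T_Q$. By Lemma \ref{peak},
$$\sum_\nu h(2^\nu)n_\nu\lesssim\sum_Q h(a_Q).$$
Fix an even integer $r_1>2q$. We have $\|X_\nu\|_r^r\lesssim2^{\nu r}n_\nu$ for $r=r_0$ and for $r=r_1$. The first case follows from Lemma \ref{cl}(1). The second follows from Lemma \ref{cl}(3) and Lemma \ref{gram}, since $\sum_{\cF_\nu}\la\cdot,e_Q\ra e_Q$ has the same nonzero eigenvalues as the Gram matrix.

For $l\in\mathbb Z$, split $T=\sum_{\nu\ge l}X_\nu+\sum_{\nu<l}X_\nu$. The Ky Fan and H\"older inequalities give
\begin{align*}
\#\{n:s_n(T)>2^{l}\}&\lesssim\sum_{\nu\ge l}2^{(\nu-l)r_0}n_\nu+\Big(\sum_{\nu<l}2^{\nu-l}n_\nu^{1/r_1}\Big)^{r_1}\\
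&\lesssim\sum_{\nu\ge l}2^{(\nu-l)r_0}n_\nu+\sum_{\nu<l}2^{(\nu-l)r_1/2}n_\nu .
\end{align*}
Multiply by $h(2^l)$ and sum over $l$. The left side becomes comparable to $\Tr h(|T|)$. Since $r_0<p$ and $r_1/2>q$, the right side is $\lesssim\sum_\nu h(2^\nu)n_\nu$.
\end{proof}

\begin{lem}\label{low}
Let $T$ be a bounded operator. Suppose that to each peak $Q\in\cQ$ correspond $f_Q,g_Q\in L^2$, of norms $\lesssim1$, such that
\begin{equation}\label{test}
|\la Tf_Q,g_Q\ra|\gtrsim a_Q,\qquad|\la Tf_Q,g_R\ra|\lesssim a_Q\la e_Q,e_R\ra\quad\text{whenever }\ell_R\le\ell_Q .
\end{equation}
Then $\sum_{Q\in\cQ}h(a_Q)\lesssim\Tr h(|T|)$ for all $h\in\cC_{p,q}$.
\end{lem}

\begin{proof}
Write $r=r_0$. Let $Q_1,\dots,Q_n$ be distinct peaks with $s<a_{Q_i}\le2s$, listed by nonincreasing side. Put $c_{ki}=\la Tf_{Q_i},g_{Q_k}\ra$. Then $|c_{ii}|\ge cs$, and $\sum_{i<k}|c_{ki}|^2\le Cs^2n$ by Lemma \ref{gram}.

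Let $0<\varepsilon<1$ and $n'=\lceil\varepsilon n\rceil$. A given pair of indices lies in a random subset of cardinality $n'$ with probability at most $2\varepsilon n'/n$. So there is a set $I$ of $n'$ indices with
$$
\sum_{i,k\in I,\ i<k}|c_{ki}|^2\le2C\varepsilon s^2n' .
$$
Let $X,Y:\mathbb C^I\to L^2$ have columns $f_{Q_i}$ and $g_{Q_i}$. Write $Y^*TX=U+Z$, where $Z$ keeps the entries with $i<k$. The matrix $U$ is triangular with diagonal $(c_{ii})$. By Lemma \ref{cl}(1), (2) and H\"older's inequality,
$$
n'(cs)^{r/2}\le\|U\|_{r/2}^{r/2}\le\|Y^*TX\|_{r/2}^{r/2}+n'(2C\varepsilon s^2)^{r/4}.
$$
Fix $\varepsilon$ so that the last term is at most half of the left side.

The Hilbert--Schmidt norms of $X$ and $Y$ are $\lesssim\sqrt{n'}$, so $s_k(X),s_k(Y)\lesssim(n'/k)^{1/2}$. Hence $s_{3k-2}(Y^*TX)\lesssim(n'/k)s_k(T)$. By the Cauchy--Schwarz inequality,
$$
n's^{r/2}\lesssim\sum_{k\le n'}\Big(\frac{n'}k\Big)^{r/2}s_k(T)^{r/2}\lesssim\Big(n'\sum_{k\le n'}s_k(T)^r\Big)^{1/2}.
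$$
Thus $n's^r\lesssim\sum_{k\le n'}s_k(T)^r$. The terms with $s_k(T)\le c's$ can be absorbed if $c'$ is small. We have proved that
$$
\#\{Q\text{ peak}:s<a_Q\le2s\}\lesssim\sum_{s_k(T)>c's}\big(s_k(T)/s\big)^r .
$$
Take $s=2^\nu$, multiply by $h(2^\nu)$ and sum over $\nu$. Since $r<p$, we get $\sum_{Q\text{ peak}}h(a_Q)\lesssim\Tr h(|T|)$. Lemma \ref{peak} completes the proof.
\end{proof}

The third lemma is a variant of the argument in \cite[Section 3]{EE}.

\begin{lem}\label{tau}
Let $\rho,\alpha,\beta$ be as in Theorem B, and let $p<1/\beta$ and $q>1/\alpha$. Let $(x_n)$, $(y_n)$ be nonnegative nonincreasing sequences such that $\sum h(x_n)\asymp\sum h(y_n)$ uniformly in $h\in\cC_{p,q}$. If $y_n=O(1/\rho(n))$, then $x_n=O(1/\rho(n))$. If $y_n\asymp1/\rho(n)$, then $x_n\asymp1/\rho(n)$.
\end{lem}

\begin{proof}
Here the constants may depend on $\rho$ and on the sequences. Let
$$h_n(t)=\min\big((t\rho(n))^p,(t\rho(n))^q\big).$$
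Then $h_n(1/\rho(k))\le(n/k)^{\beta p}$ for $k\le n$, and $h_n(1/\rho(k))\le(n/k)^{\alpha q}$ for $k\geq n$. Hence $\sum_kh_n(1/\rho(k))\asymp n$. If $y_k\lesssim1/\rho(k)$, then $nh_n(x_n)\le\sum_kh_n(x_k)\lesssim n$, so $x_n\lesssim1/\rho(n)$.

If moreover $y_k\gtrsim1/\rho(k)$, then $\sum_kh_n(x_k)\ge cn$. By the upper bound just proved, the terms with $k<\varepsilon n$ or $k>n/\varepsilon$ contribute at most $cn/2$ for a small fixed $\varepsilon$. So $h_n(x_{\lceil\varepsilon n\rceil})\ge c\varepsilon/2$, that is, $x_{\lceil\varepsilon n\rceil}\gtrsim1/\rho(n)$. Taking $n=\lceil k/\varepsilon\rceil$ gives $x_k\gtrsim1/\rho(k)$.
\end{proof}

\section{Estimates of the trace of $h(|D_m|)$}\label{Tra}

In this section $d\ne4m$ and $\cQ=\cD$.

\subsection{Upper estimate}

\begin{prop}\label{U}
For $h\in\cC_{p,q}$ we have $\Tr h(|D_m|)\lesssim\sum_{Q\in\cD}h(a_Q)$.
\end{prop}

\begin{proof}
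We have $D_m=\int_0^\infty E_r\,d\lambda(r)$, where $d\lambda=r^{m-1}e^{-r}dr/(m-1)!$. Let $I_0=[1/4,\infty)$, and $I_j=[t_j/4,t_j)$ for $j\ge1$. Fix $j$ and put $\sigma=t_j/8$. For $r\in I_j$,
$$
E_r=E_{r-\sigma}P^0_\sigma+\big(E_\sigma P_{r-2\sigma}P_\sigma\big)^* .
$$
Define
$$A_j=\int_{I_j}E_{r-\sigma}\,d\lambda(r),\qquad A_j'=\int_{I_j}E_\sigma P_{r-2\sigma}\,d\lambda(r),$$
and, for $Q\in\cD_j$,
$$
T_Q=A_j1_QP^0_\sigma+(A_j'1_QP_\sigma)^* .
$$
These operators have nonnegative kernels and $D_m=\sum_{Q\in\cD}T_Q$. We check \eqref{hyp}.

By \eqref{pe} and Lemma \ref{maj}(2),
$$A_jw_Q+A_j'w_Q\lesssim t_j^mb_Q^*e_Q=a_Q^*e_Q.$$
Also $1_QP_\sigma^0|f|\lesssim\la|f|,w_Q\ra w_Q$, by the decay of the Gaussian kernel. Since $w_Q\le e_Q$, the first condition in \eqref{hyp} follows.

For the second, take an integer $n\ge2/r_0$ and put $v=\la\cdot\ra_Q^{-d}$. Then
$$
A_j'1_QP_\sigma=\big(A_j'1_QP_{\sigma/2}v^{-n}\big)\,Y_nY_{n-1}\cdots Y_1,\qquad Y_i=v^iP_{\sigma/(2n)}v^{1-i}.
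$$
As before, the first factor has kernel $\lesssim a_Q^*e_Q(x)w_Q(y)$, so its norm is $\lesssim a_Q^*$. By Peetre's inequality, the kernel of $Y_i$ is $\lesssim v(x)k_{\sigma/n}(x-y)$, so $\|Y_i\|_2\lesssim1$. Therefore $\|A'_j1_QP_\sigma\|_{2/n}\lesssim a_Q^*$. The same argument applies to $A_j1_QP_\sigma^0$, and Lemma \ref{up} gives the result.
\end{proof}

\subsection{Lower estimate}
Let $L=1+H_0$ and
$$
J_k=1-(1-t_k)G_k .
$$
The operator $J_k$ is the filter that removes the low frequencies of $H$. It commutes with $G_k$, and $0\le1-G_k\le J_k\le1$ in the sense of quadratic forms. We have
$$
J_k(1+H)^{-1}=t_kG_k,\qquad J_k\phi-G_k\,t_kL\phi=B_k\phi .
$$
For $\phi\in W^{2m,2}$, the first identity gives $J_k^mD_mL^m\phi=J_k^m\phi-G_k^m(t_kL)^m\phi$. Telescoping with the second identity, we obtain
\begin{equation}\label{id}
J_k^mD_mL^m\phi=\sum_{l=0}^{m-1}J_k^{m-1-l}G_k^l\,B_k(t_kL)^l\phi .
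\end{equation}
The right side involves only the scale $2^{-k}$.

\begin{lem}\label{wave}
For every $Q\in\cD_j$ there is $\phi_Q\in W^{2m,2}$ such that
\begin{enumerate}
\item $|(t_jL)^l\phi_Q|\lesssim w_Q$ for $0\le l\le m$;
\item $\|B_j\phi_Q\|\gtrsim b_Q$;
\item $\|J_j^mD_m(t_jL)^m\phi_Q\|\gtrsim a_Q$.
\end{enumerate}
This lemma is valid for all $d$ and $m$.
\end{lem}

\begin{proof}
For $0<\varepsilon<1$, let
$$
\chi(x)=\big(1+\varepsilon^2|x-x_Q|^2/t_j\big)^{-M/2},\qquad\phi(x)=|Q|^{-1/2}\chi(x)\exp\big(\mathrm i\,x_1/(4\ell_Q)\big).
$$
Below, $C$ does not depend on $\varepsilon$. We have $\ell_Q^{|\gamma|}|\partial^\gamma\chi|\le C_\gamma\varepsilon^{|\gamma|}\chi$ for every multi-index $\gamma$. Hence, with $z=t_j+1/16$ and $l\le m$,
$$
(t_jL)^l\phi=z^l\phi+\psi_l,\qquad\ell_Q^{|\gamma|}|\partial^\gamma\psi_l|\le C\varepsilon|\phi|\quad(|\gamma|\le2).
$$
Moreover, $\ell_Q|\nabla\phi|+t_j|\Delta\phi|\le(5/16+C\varepsilon)|\phi|$. For small $\varepsilon$, Lemma \ref{pot}(3) gives
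$$
\|B_j\phi\|\ge\tfrac12\|u_j\phi\|,\qquad\|B_j\psi_l\|\le C\varepsilon\|u_j\phi\| .
$$
For $x\in[0,1]$ we have $\max(1-x,zx)\ge1/17$. By the spectral theorem,
$$\sum_{l=0}^{m-1}J_j^{m-1-l}(zG_j)^l\ge17^{1-m}.$$
So \eqref{id} yields
$$
\|J_j^mD_m(t_jL)^m\phi\|\ge t_j^m\big(\tfrac12\,17^{1-m}-C\varepsilon\big)\|u_j\phi\| .
$$
Fix $\varepsilon$ small enough and take $\phi_Q=\phi$. Then $|\phi_Q|\asymp w_Q$ and $\|u_j\phi_Q\|\gtrsim b_Q$, and the three assertions follow.
\end{proof}

\begin{prop}\label{L}
For $h\in\cC_{p,q}$ we have $\sum_{Q\in\cD}h(a_Q)\lesssim\Tr h(|D_m|)$.
\end{prop}

\begin{proof}
For a peak $Q\in\cD_j$, put
$$
f_Q=(t_jL)^m\phi_Q,\qquad y_Q=\frac{J_j^mD_mf_Q}{\|J_j^mD_mf_Q\|},\qquad g_Q=J_j^my_Q .
$$
Then $\|f_Q\|\lesssim1$, $\|g_Q\|\le1$, and $\la D_mf_Q,g_Q\ra=\|J_j^mD_mf_Q\|\gtrsim a_Q$.

Let $k\ge j$. Since $t_k\le t_j$, we have $|(t_kL)^l\phi_Q|\lesssim w_Q$. Lemma \ref{pot}(2) and Lemma \ref{maj}(2) give $|B_k(t_kL)^l\phi_Q|\lesssim b_Q^*e_Q$ for $l<m$. Both $|J_kf|$ and $|G_kf|$ are at most $|f|+G_k^0|f|$. So \eqref{id} and Lemma \ref{maj}(1) imply
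\begin{equation}\label{pt}
|J_k^mD_mf_Q|\lesssim t_j^mb_Q^*e_Q=a_Qe_Q\qquad(k\ge j).
\end{equation}
With $k=j$ this shows that $|y_Q|\lesssim e_Q$. If $R\in\cD_k$ is a peak and $k\ge j$, then by \eqref{pt}
$$
|\la D_mf_Q,g_R\ra|=|\la J_k^mD_mf_Q,y_R\ra|\lesssim a_Q\la e_Q,e_R\ra .
$$
Thus \eqref{test} holds and Lemma \ref{low} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorems A and B]
Theorem A consists of Propositions \ref{U} and \ref{L}. Theorem B follows by applying Lemma \ref{tau}, in both directions, to $(s_n(D_m))$ and $(a_n^\downarrow)$.
\end{proof}

\section{Heat semigroups}\label{Heat}

Here $\cQ=\cD_0$, so that $a_Q=b_Q$ and $d$ is arbitrary.

\begin{proof}[\bf Proof of Theorem C]
Let $\sigma=\tau/2$. Then $E_\tau=E_\sigma P_\sigma^0+P_\sigma E_\sigma=\sum_{Q\in\cD_0}T_Q$, where
$$
T_Q=E_\sigma1_QP^0_\sigma+(E_\sigma1_QP_\sigma)^* .
$$
Lemma \ref{maj}(2) gives $E_\sigma w_Q\lesssim a_Q^*e_Q$. So \eqref{hyp} is verified as in Proposition \ref{U}, with $E_\sigma$ in place of $A_j$ and $A_j'$. Lemma \ref{up} gives the upper estimate.

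Conversely, by Lemma \ref{pot}(6) and (2) and Lemma \ref{wave},
$$
\|E_\tau w_Q\|\gtrsim\|B_0w_Q\|\gtrsim\|B_0\phi_Q\|\gtrsim b_Q .
$$
For a peak $Q$, take $f_Q=w_Q$ and $g_Q=E_\tau w_Q/\|E_\tau w_Q\|$. By Lemma \ref{maj}(2), $E_\tau f_Q\lesssim b_Qe_Q$ and $g_Q\lesssim e_Q$. Hence \eqref{test} holds, and Lemma \ref{low} gives the lower estimate. The last assertion follows from Lemma \ref{tau}.
\end{proof}

\section{Obstacles and capacity}\label{Obs}

\subsection{Capacitary criteria}
Let $u_j^K$ be the potential of the obstacle $K$, and recall that $g_j$ is the kernel of $G_j^0$. We use the following classical facts \cite{FOT}. The map $K\mapsto u_j^K$ is increasing and countably subadditive, and $\int u_0^K=\Ca(K)$. For a compact set $F$, we have $u_j^F=g_j*\nu$, where $\nu\ge0$ is a measure on $F$ of mass $2^{-jd}\Ca(2^jF)$.

\begin{proof}[\bf Proof of Theorem D]
Let $Q\in\cD_j$. Since $g_j\gtrsim|Q|^{-1}$ on $\overline Q-\overline Q$, we have $u_j\ge u_j^{K\cap\overline Q}\gtrsim\kappa_Q$ on $Q$. So $b_Q\gtrsim\kappa_Q$ in every dimension.

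For the converse, put
$$
\tilde\kappa_Q=\sum_{R\in\cD_j}e^{-2^j|x_R-x_Q|/4}\,\kappa_R .
$$
Then $\tilde\kappa_Q\lesssim\sup_Re^{-2^j|x_R-x_Q|/8}\kappa_R$. Arguing as in Lemma \ref{peak}, we get
\begin{equation}\label{kt}
\sum_{Q\in\cD_j}h(\ell_Q^{2m}\tilde\kappa_Q)\lesssim\sum_{Q\in\cD_j}h(\ell_Q^{2m}\kappa_Q).
\end{equation}
By subadditivity,
\begin{equation}\label{sub}
u_j\le\sum_{R\in\cD_j}g_j*\nu_R,
\end{equation}
where $\nu_R$ is carried by $\overline R$ and has mass $|R|\kappa_R$.

(1) If $d\le3$, then $g_j\in L^2$, and $\|g_j(\cdot-y)\|_{L^2(Q)}\lesssim|Q|^{-1/2}e^{-2^j|y-x_Q|/2}$. Minkowski's inequality in \eqref{sub} gives $b_Q\lesssim\tilde\kappa_Q$. We conclude by \eqref{kt} and Lemma \ref{tau}.

(2) In every dimension, \eqref{sub} gives $\Lambda_ju_j\lesssim\tilde\kappa_Q$ on $Q$. Let $u_\infty=\lim u_k$. Then $\Lambda_ku_k\ge\Lambda_ku_\infty$, and $\Lambda_ku_\infty\to c_du_\infty$ almost everywhere, with $c_d>0$. Letting $k\to\infty$ in Lemma \ref{pot}(4), we obtain the Wiener type estimate $u_j\lesssim\sum_{i\ge j}\Lambda_iu_i$.

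Put $\alpha_R=\ell_R^{2m}\tilde\kappa_R$, and let $\cD_n(Q)$ be the set of the $2^{nd}$ cubes of $\cD_{j+n}$ contained in $Q$. Then
$$
a_Q\lesssim\sum_{n\ge0}2^{n(2m-d/2)}\Big(\sum_{R\in\cD_n(Q)}\alpha_R^2\Big)^{1/2}\le\sum_{n\ge0}2^{-n\theta}\Big(\sum_{R\in\cD_n(Q)}\alpha_R^p\Big)^{1/p},
$$
where $\theta=d/\max(p,2)-2m>0$. Hence
$$a_Q^p\lesssim\sum_{n\geq0}2^{-n\theta p/2}\sum_{R\in\cD_n(Q)}\alpha_R^p.$$
Summing over $Q$ gives $\sum a_Q^p\lesssim\sum\alpha_R^p$. Now use \eqref{kt} and Theorem A.
\end{proof}

\subsection{Examples}\label{balls}
Let $d\ge3$ and $r\le1/4$. The potential $u_0$ of the ball $\overline B(0,r)$ is $\min(1,g_0(x)/g_0(r))$, where the radial function $g_0$ is also viewed as a function of $|x|$. Its $L^2$ norm is comparable to
$$
\beta(r)=r\quad(d=3),\qquad\beta(r)=r^2\sqrt{\log(1/r)}\quad(d=4),\qquad\beta(r)=r^{d/2}\quad(d\ge5).
$$
Let $K$ be a union of closed balls $\overline B(x_k,r_k)$, with $r_k\le1/4$ and $|x_k-x_l|\ge1$ for $k\neq l$. For $Q\in\cD_0$, subadditivity gives $b_Q\lesssim\sum_ke^{-|x_k-x_Q|/2}\beta(r_k)$. Monotonicity gives $b_Q\gtrsim\beta(r_k)$ if $x_k\in Q$. By Theorem C,
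\begin{equation}\label{ub}
\|E_\tau\|_p^p\asymp\sum_k\beta(r_k)^p\qquad(0<p<\infty).
\end{equation}

\begin{proof}[Proof of Corollary \ref{ex}]
(1) For $d=3$ we have $\kappa_Q\asymp\ell_Q^{-1}\operatorname{cap}(K\cap\overline Q)$, so Theorem D applies.

(2) We have $\kappa_Q\lesssim1$, and $\kappa_Q=0$ unless $\overline Q$ meets $K$. If $Q$ meets $K$, then $K\cap3\overline Q$ contains a continuum of diameter at least $\min(\ell_Q,\operatorname{diam}K)$. The capacity of a planar continuum is bounded below in terms of its diameter. So one of the nine squares $R$ that make up $3Q$ has $\kappa_R\ge c(K)>0$. Theorem D gives
$$\Tr h(|D_m|)\asymp\sum_jN_jh(4^{-mj}),$$
with constants depending also on $K$. This proves the first claim.

By Lemma \ref{tau}, $s_n(D_m)\asymp n^{-2m/\delta}$ if and only if $\sum_{i\le j}N_i\asymp2^{j\delta}$. Since $N_j$ is nondecreasing, this is equivalent to $N_j\asymp2^{j\delta}$.

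(3) By Theorem C, $\|E_\tau\|_1\asymp\sum_{\cD_0}b_Q\ge\int u_0=\Ca(K)$. For $d\le3$, Theorem D gives $\|E_\tau\|_1\asymp\sum_{\cD_0}\kappa_Q\lesssim\int u_0$. For $d\ge4$, we have $\beta(r)/r^{d-2}\to\infty$ as $r\to0$. So we can choose radii with $\sum r_k^{d-2}<\infty$ and $\sum\beta(r_k)=\infty$. Then $\Ca(K)<\infty$, while $E_\tau\notin\cS_1$ by \eqref{ub}.
\end{proof}

\section{Concluding remarks}\label{Rem}

\subsection{Large powers of the resolvent}
Suppose that $4m>d$ and $2mp>d$. For $Q\in\cD_0$, Lemma \ref{pot}(1) gives $\sum_{R\in\cD_n(Q)}a_R^2\le2^{-n(4m-d)}b_Q^2$. By H\"older's inequality, $\sum_{R\in\cD_n(Q)}a_R^p\le2^{-cn}b_Q^p$ for some $c>0$. Theorems A and C then give
$$
\|D_m\|_p^p\asymp\sum_{Q\in\cD_0}b_Q^p\asymp\|E_\tau\|_p^p .
$$
In particular, for $m>d/2$ and every $H\in\cM$, the trace class condition $D_m\in\cS_1$ of Birman's scattering theory holds if and only if $u_0\in\ell^1(L^2)$.

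\subsection{The dimension $d=4m$}
We show that the estimate of Theorem A fails in this dimension for $h(t)=t^p$, $p>2$. Let $K=\overline B(0,r)$, let $\lambda=\log(1/r)$, and let $\beta=\beta(r)$ be as in Subsection \ref{balls}. Since $2m=d/2$, we have $\sum_{\cD_j}a_Q^2=\|u_j\|^2\lesssim\beta^2$ and $a_Q\le2^{-jd/2}$ for $Q\in\cD_j$. Hence
$$
\sum_{Q\in\cD}a_Q^p\lesssim\beta^2\sum_{j\ge0}\min(\beta,2^{-jd/2})^{p-2}\lesssim\beta^p\lambda .
$$
On the other hand, we claim that $\|D_m\|\gtrsim\beta\sqrt\lambda$.

If $m\ge2$, then $1_KD_m=1_K(1+H_0)^{-m}$, and the kernel of $(1+H_0)^{-2m}$ is comparable to $\log(1/|x|)$ near the origin. So $\|D_m\|^2\gtrsim r^d\lambda$.

If $m=1$, then $D_1f$ is the orthogonal projection in $W^{1,2}$ of $(1+H_0)^{-1}f$ onto the orthogonal complement of $W_0^{1,2}(\RR^4\setminus K)$. This complement contains $u_0$, whose squared $W^{1,2}$ norm is $\Ca(K)$. So $\la D_1f,f\ra\ge|\la f,u_0\ra|^2/\Ca(K)$, and $\|D_1\|\gtrsim\beta^2/r^2=\beta\sqrt\lambda$.

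Therefore $\|D_m\|_p^p/\sum a_Q^p\gtrsim\lambda^{p/2-1}$, which is unbounded as $r\to0$. A two-sided estimate for $d=4m$ has to take into account long chains of nested cubes, and we leave this case open.

\end{document}
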